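# A short proof of the convergence rate of the particle method for path-dependent McKean–Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernou and Liu proved two convergence rates, by two different methods, for the Euler particle approximation of a path-dependent McKean–Vlasov equation. We derive both from one stronger estimate. The proof uses a greedy matching, random signs and a single coupling. It needs neither the Fournier–Guillin theorem nor the Horowitz–Karandikar method. We also show that one logarithmic exponent in the original statement is false as printed, and we obtain the sharp exponent.

## 1. Setting and results

### 1.1 The equation and the scheme

Fix $T>0$, $2\le p<q<\infty$ and $0<\gamma\le1$. Write $\|\cdot\|_r$ for the $L^r(\mathbb P)$ norm and $W_p$ for the Wasserstein distance on $\mathcal P_p(\mathbb R^d)$. For a path $x$, put $x^*_t=\sup_{s\le t}|x_s|$ and $\|x\|_\infty=x_T^*$. Consider

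$$
dX_t=b(t,X_{\cdot\wedge t},\mu_{\cdot\wedge t})\,dt+\sigma(t,X_{\cdot\wedge t},\mu_{\cdot\wedge t})\,dB_t,\qquad \mu_t=\operatorname{Law}(X_t), \tag{1}
$$

where $B$ is a finite-dimensional Brownian motion independent of $X_0$. The pair $f=(b,\sigma)$ is defined on $[0,T]\times C([0,T],\mathbb R^d)\times C([0,T],\mathcal P_p(\mathbb R^d))$. The assumptions are those of [1], where our $q$ is written $p+\varepsilon_0$:

- **(H1)** $\|X_0\|_q<\infty$.
- **(H2)** $|f(t,x,\mu)-f(t,y,\nu)|\le L\big(\|x-y\|_\infty+\sup_uW_p(\mu_u,\nu_u)\big)$.
- **(H3)** $|f(t,x,\mu)-f(s,x,\mu)|\le L\big(1+\|x\|_\infty+\sup_uW_p(\mu_u,\delta_0)\big)|t-s|^\gamma$.

As in [1], we start from the standard fact that (1) has a unique strong solution with $\|X_T^*\|_p<\infty$ [5, Theorem A.3].

Let $M,N\ge1$ be integers, $h=T/M$ and $t_m=mh$. For a path $z$ of points or of measures, let $I_mz$ be the path that equals $z$ at $t_0,\dots,t_m$, is affine between these times, and is constant after $t_m$. For measures, affine interpolation means mixing.

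Let $(X_0^n,B^n)$, $1\le n\le N$, be independent copies of $(X_0,B)$. The particle method is defined by $Y_0^n=X_0^n$ and, for $t\in[t_m,t_{m+1}]$,

$$
Y^n_t=Y^n_{t_m}+b(t_m,I_mY^n,I_m\rho)(t-t_m)+\sigma(t_m,I_mY^n,I_m\rho)(B^n_t-B^n_{t_m}),
\qquad \rho_t=\frac1N\sum_{n}\delta_{Y^n_t}.
$$

Set

$$
\mathrm{Err}=\Big\|\max_{0\le m\le M}W_p(\rho_{t_m},\mu_{t_m})\Big\|_p,\qquad
\alpha=\min\Big\{\frac1{2p},\frac1d,\frac1p-\frac1q\Big\},\qquad \theta=\min\Big\{\gamma,\frac12\Big\}.
$$

### 1.2 Previous results

Fournier and Guillin [8] proved that the empirical measure of $N$ independent points with a finite $q$-th moment converges at rate $N^{-\alpha}$ in $\|W_p\|_p$, apart from borderline cases. Their examples show that the exponent $\alpha$ cannot be increased. For $N$ independent processes satisfying suitable moment conditions, Horowitz and Karandikar [12] gave the rate $N^{-1/(d+8)}$ for $\|\sup_tW_2\|_2$.

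The main theorem of Bernou and Liu [1, Theorem 1.7] states the following. We take $N\ge2$ and round $M$ to an integer.

**(a)** Let $\beta=\alpha\theta p/(1+\theta p)$ and $M=\max(N^{\beta/\theta},2T+1)$. Apart from some exceptional values of $q$,

$$
\mathrm{Err}\le CN^{-\beta}(\log N)^\kappa,\qquad
\kappa=\begin{cases}0& p\ne d/2,\ \gamma<1/2,\\ 1/2& p\neq d/2,\ \gamma\ge1/2,\\ 1/p& p=d/2.\end{cases}
$$

**(b)** Let $q=d+2p+1$, $\beta=1/(d+4p)$ and $M\ge\max(N^{\beta/\theta},2T+1)$. If $(d,p,\gamma)$ lies in one of two specified ranges, then $\mathrm{Err}\le C_\delta N^{-\beta+\delta}$ for every $\delta>0$, with $C_\delta=O(1/\delta)$ as $\delta\to0$.

Their proof first analyses an intermediate nonlinear Euler scheme and then couples the particles to copies of it. Part (a) uses [8] and a union bound over the grid, which costs a factor $M^{1/p}$. Part (b) uses an extension of [12] to $W_p$, based on Gaussian smoothing and chaining in time.

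I know of no other proof. The recent papers [2] and [11] treat different questions: control problems with coefficients Lipschitz for the $L^2$ path norm, and empirical laws on path space, where the rate is logarithmic.

### 1.3 What is new

Let $X^n$ solve (1) with data $(X_0^n,B^n)$. These processes are independent copies of $X$. Put $\psi(x)=\sqrt{\log(ex)/x}$, which decreases on $[1,\infty)$.

**Theorem 1.** *Assume (H1)–(H3) and let $0<\beta<\alpha$. There is a constant $C$ such that, for all $M,N\ge1$,*

$$
\Big\|\sup_{t\le T}W_p(\rho_t,\mu_t)\Big\|_p+\max_n\big\|(Y^n-X^n)^*_T\big\|_p\le C\big(M^{-\gamma}+\psi(M)+N^{-\beta}\big).
$$

Parts (a) and (b) correspond to two choices of $\beta$ (Section 5). The exceptional values of $q$ and the restrictions on $(d,p,\gamma)$ are not needed.

The particle error in Theorem 1 does not depend on $M$, and its exponent is arbitrarily close to the fixed-time exponent $\alpha$. For example, take $d=1$, $p=2$, $q>4$ and $\gamma\ge1/2$. Part (a) gives the exponent $1/8$, whereas Theorem 1 gives every exponent below $1/4$.

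**One correction is necessary.** When $p=d/2>2$ and $\gamma\ge1/2$, part (a) is false with $\kappa=1/p$. We prove it with $\kappa=1/2$, which is also what the argument in [1] yields. Section 6 shows that no smaller exponent is possible. In every other case we prove the bound as stated.

The main step is Proposition 2, which replaces both empirical-measure estimates used in [1]. Its ingredients are classical: multiscale matching [6, 4, 8] and symmetrization [10]. The coupling is the usual synchronous one [13], applied directly between the scheme and the exact solution, as in [9] for the Markov case. Bounds like Lemma 3 are known [7], and we include a short proof.

### 1.4 Standard tools

Besides the inequalities of Hölder, Minkowski and Gronwall, the proof of Theorem 1 uses three facts. Let $r\ge2$.

1. **Couplings.** A mixture of couplings is a coupling, so $W_p^p$ is convex in each argument. Also, $W_p^p(\frac1N\sum\delta_{x_n},\frac1N\sum\delta_{y_n})\le\frac1N\sum|x_n-y_n|^p$.

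2. **Khintchine's inequality.** A sum of $i$ independent uniform signs has $L^r$ norm at most $\sqrt{ri}$.

3. **The Burkholder–Davis–Gundy (BDG) inequality.** A real continuous local martingale $Z$ with $Z_0=0$ satisfies $\|Z_t^*\|_r\le4\sqrt r\,\|\langle Z\rangle_t^{1/2}\|_r$ (see [3, Appendix], combined with Doob's inequality). In particular, if $dZ=u\,dt+v\,dB$, then for $t\le T$,

$$
\mathbb E(Z_t^*)^r\le C_r\Big(\mathbb E|Z_0|^r+\int_0^t\mathbb E\big(|u_s|^r+|v_s|^r\big)\,ds\Big). \tag{2}
$$

Constants $C$ may depend on the dimensions, $p,q,\gamma,T,L$, $|f(0,0,\delta_0)|$, $\|X_0\|_q$ and the exponents $\beta,a$. They never depend on $M$, $N$, $K$ or $r$.

## 2. A maximal inequality for empirical measures

**Proposition 2.** *Let $0<a\le1/2$ satisfy $da<p<q(1-a)$. Let $\xi=(\xi_1,\dots,\xi_K)$ be a vector of random points of $\mathbb R^d$, with arbitrary dependence, such that $\xi^*=\max_\ell|\xi_\ell|\in L^q$. Let $\xi^1,\dots,\xi^N$ be independent copies of $\xi$. Then, with $C=C(d,p,q,a)$,*

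$$
\mathbb E\max_{\ell\le K}W_p^p\Big(\frac1N\sum_n\delta_{\xi^n_\ell},\operatorname{Law}(\xi_\ell)\Big)\le C\Big(\frac{\log(eK)}N\Big)^a\big(1+\mathbb E(\xi^*)^q\big).
$$

The idea is to insert random signs and condition on the sample. The remaining randomness then has moments of every order, so the maximum over $\ell$ costs only a logarithm.

**Proof.** The cubes of level $j\in\mathbb Z$ are

$$
Q_{j,k}=3^j\big(k+[-\tfrac12,\tfrac12)^d\big),\qquad k\in\mathbb Z^d.
$$

They form nested partitions of $\mathbb R^d$. Let $\mathcal Q$ be the family of cubes of all levels with $k\ne0$, and let $s_Q$ be the side length of $Q$.

*Step 1: matching.* Given points $x_1,\dots,x_N$ and $y_1,\dots,y_N$, put $D(Q)=\sum_n(\mathbf 1_Q(x_n)-\mathbf 1_Q(y_n))$. We claim that

$$
W_p^p\Big(\frac1N\sum_n\delta_{x_n},\frac1N\sum_n\delta_{y_n}\Big)\le\frac{(3\sqrt d)^p}N\sum_{Q\in\mathcal Q}s_Q^p\,|D(Q)|. \tag{3}
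$$

Start at a level $j_0$ so low that points sharing a cube coincide, and go up one level at a time. In each cube, pair as many unpaired $x$'s with unpaired $y$'s as possible. Eventually all points are paired, because a large cube $Q_{j,0}$ contains them all.

Just after a cube $Q$ is treated, exactly $|D(Q)|$ of its points are unpaired and the others are paired inside $Q$. Hence at most $|D(Q)|$ of the final pairs have exactly one end in $Q$. This also holds below level $j_0$, where the cubes split the points as they do at level $j_0$.

For a pair $(x,y)$ with $x\neq y$, choose $j$ with $\sqrt d\,3^j<|x-y|\le\sqrt d\,3^{j+1}$. The two points lie in different cubes of level $j$. At least one of these, say $Q$, belongs to $\mathcal Q$. Charge the cost $|x-y|^p\le(3\sqrt d\,s_Q)^p$ to $Q$. Each $Q$ is charged at most $|D(Q)|$ times, which proves (3).

*Step 2: summing over cubes.* We claim that every probability measure $\lambda$ satisfies

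$$
\sum_{Q\in\mathcal Q}s_Q^p\,\lambda(Q)^{1-a}\le C\Big(1+\int|x|^q\,d\lambda\Big). \tag{4}
$$

Let $da<v\le q(1-a)$ and $u=v/(1-a)$, so that $v/a>d$ and $u\le q$. On $Q_{j,k}$ we have $|k|\le2\cdot3^{-j}|x|$. Hölder's inequality gives

$$
\sum_{k\ne0}\lambda(Q_{j,k})^{1-a}
\le\Big(\sum_{k\ne0}|k|^u\lambda(Q_{j,k})\Big)^{1-a}\Big(\sum_{k\ne0}|k|^{-v/a}\Big)^a
\le C_v\,3^{-jv}\Big(1+\int|x|^q\,d\lambda\Big).
$$

Multiply by $3^{jp}$ and sum over $j$, using a fixed $v<p$ for $j<0$ and a fixed $v>p$ for $j\ge0$. Both geometric series converge, which proves (4).

*Step 3: random signs.* Take a second sample $\eta^1,\dots,\eta^N$ of copies of $\xi$ and uniform signs $\varepsilon_1,\dots,\varepsilon_N$, all independent of each other and of the first sample. Define

$$
S_\ell=\frac1N\sum_{Q\in\mathcal Q}s_Q^p\,\Big|\sum_n\varepsilon_n\big(\mathbf 1_Q(\xi^n_\ell)-\mathbf 1_Q(\eta^n_\ell)\big)\Big|.
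$$

The mean of the random measure $\frac1N\sum_n\delta_{\eta^n_\ell}$ is $\operatorname{Law}(\xi_\ell)$. By convexity, the expectation in the proposition is therefore at most

$$
\mathbb E\max_\ell W_p^p\Big(\frac1N\sum_n\delta_{\xi^n_\ell},\frac1N\sum_n\delta_{\eta^n_\ell}\Big)\le C\,\mathbb E\max_\ell S_\ell. \tag{5}
$$

To obtain (5), apply (3) and then exchange the whole vectors $\xi^n$ and $\eta^n$ whenever $\varepsilon_n=-1$. This exchange preserves the joint law of the two samples.

Now condition on both samples, and let $\lambda_\ell$ be the empirical probability measure of the $2N$ points $\xi^n_\ell,\eta^n_\ell$. For a given $Q$, the inner sum in $S_\ell$ is a sum of $i\le2N\lambda_\ell(Q)$ independent signs. Since $a\le1/2$, its $L^r$ norm is at most

$$
\min\{i,\sqrt{ri}\}\le r^ai^{1-a}\qquad(r\ge2).
$$

Minkowski's inequality and (4) give

$$
(\mathbb E_\varepsilon S_\ell^r)^{1/r}\le2\Big(\frac rN\Big)^a\sum_{Q\in\mathcal Q}s_Q^p\,\lambda_\ell(Q)^{1-a}\le C\Big(\frac rN\Big)^aH,
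$$

where $H=1+\frac1{2N}\sum_n\big((\xi^{n*})^q+(\eta^{n*})^q\big)$ does not depend on $\ell$. Thus

$$
\mathbb E_\varepsilon\max_\ell S_\ell\le\Big(\sum_\ell\mathbb E_\varepsilon S_\ell^r\Big)^{1/r}\le CK^{1/r}\Big(\frac rN\Big)^aH.
$$

Choose $r=2+\log K$, so that $K^{1/r}\le e$. Taking expectations and using (5) finishes the proof. ∎

## 3. Regularity of the solution

For a path $x$, let $\omega_x(h)=\sup_{|t-s|\le h}|x_t-x_s|$.

**Lemma 3.** *We have $\|X_T^*\|_q\le C$, and $\|\omega_X(T/M)\|_p\le C\psi(M)$ for every integer $M\ge1$.*

**Proof.** Put $G_t=1+X_t^*$ and $f_t=f(t,X_{\cdot\wedge t},\mu_{\cdot\wedge t})$. By (H2) and (H3), $|f_t|\le C(G_t+\|X_t^*\|_p)$. Inequality (2) with $r=p$ and Gronwall's lemma give $\|X_T^*\|_p\le C$. Hence

$$
|f_t|\le CG_t. \tag{6}
$$

Apply (2) with $r=q$ and Gronwall's lemma to $X$ stopped on leaving a ball, and let the radius tend to infinity. This gives $\|G_T\|_q\le C$.

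By (6), the Itô process $U_t=\int_0^tG_s^{-1}\,dX_s$ has bounded coefficients. Since $G$ is continuous and nondecreasing, integration by parts gives

$$
X_t-X_s=G_s(U_t-U_s)+\int_s^t(U_t-U_u)\,dG_u\qquad(s\le t).
$$

Therefore $\omega_X(h)\le G_T\,\omega_U(h)$.

Let $V_m=\sup_{t\in[t_m,t_{m+1}]}|U_t-U_{t_m}|$. The BDG inequality gives $\|V_m\|_r\le C\sqrt{rh}$ for all $r\ge2$. Since $\omega_U(h)\le3\max_{m<M}V_m$, we get

$$
\|\omega_U(h)\|_r\le CM^{1/r}\sqrt{rh}.
$$

Take $r=\frac{pq}{q-p}+\log M$. Then $M^{1/r}\le e$ and $\frac1q+\frac1r\le\frac1p$, so $\|\omega_X(h)\|_p\le\|G_T\|_q\|\omega_U(h)\|_r\le C\psi(M)$. ∎

## 4. Proof of Theorem 1

*The independent copies.* Put $\nu_t=\frac1N\sum_n\delta_{X^n_t}$ and $\mathcal E=\sup_tW_p(\nu_t,\mu_t)$. Every $t\in[0,T]$ is within $T/N$ of one of the $N$ times $s_\ell=\ell T/N$, $1\le\ell\le N$. By the triangle inequality,

$$
\mathcal E\le\max_{\ell}W_p(\nu_{s_\ell},\mu_{s_\ell})+\Big(\frac1N\sum_n\omega_{X^n}(T/N)^p\Big)^{1/p}+\|\omega_X(T/N)\|_p.
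$$

Choose $a$ with $p\beta<a<p\alpha=\min\{\frac12,\frac pd,1-\frac pq\}$. Proposition 2 applies with $K=N$ and $\xi_\ell=X_{s_\ell}$. Together with Lemma 3, it gives

$$
\|\mathcal E\|_p\le C\Big(\frac{\log(eN)}N\Big)^{a/p}+C\psi(N)\le CN^{-\beta}. \tag{7}
$$

*The coupling.* Put

$$
\Delta^n_s=(Y^n-X^n)^*_s,\qquad g(s)=\max_n\|\Delta^n_s\|_p,\qquad R_s=\sup_{u\le s}W_p(\rho_u,\mu_u).
$$

The linear growth of $f$ and induction over the $M$ steps show that $g(T)<\infty$. Pairing $Y^n$ with $X^n$ gives $R_s\le(\frac1N\sum_n(\Delta_s^n)^p)^{1/p}+\mathcal E$. Hence

$$
\|R_s\|_p\le g(s)+\|\mathcal E\|_p. \tag{8}
$$

Let $s\in[t_m,t_{m+1})$ and $u\in[0,T]$. The value $(I_mz)_u$ is a convex combination of values $z_{t_k}$ with $t_k\le s$ and $|t_k-(u\wedge s)|\le h$. By convexity of $|\cdot|$ and of $W_p^p$,

$$
|(I_mY^n)_u-X^n_{u\wedge s}|\le\Delta^n_s+\omega_{X^n}(h),\qquad
W_p\big((I_m\rho)_u,\mu_{u\wedge s}\big)\le R_s+\|\omega_X(h)\|_p.
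$$

Use (H2) to change the path arguments of $f$, and then (H3) to change its time argument. With Lemma 3, (7) and (8), this yields

$$
\begin{aligned}
\big\|f(t_m,I_mY^n,I_m\rho)-f(s,X^n_{\cdot\wedge s},\mu_{\cdot\wedge s})\big\|_p
&\le L\big(g(s)+\|R_s\|_p+2\|\omega_X(h)\|_p\big)+Ch^\gamma\\
&\le C\big(g(s)+A\big),
\end{aligned}
$$

where $A=M^{-\gamma}+\psi(M)+N^{-\beta}$.

The difference on the left consists of the drift and diffusion coefficients of $Y^n-X^n$, and this process starts at $0$. By (2),

$$
g(t)^p\le C\int_0^tg(s)^p\,ds+CA^p.
$$

Gronwall's lemma gives $g(T)\le CA$. Then (7) and (8) give $\|R_T\|_p\le CA$. ∎

## 5. Deduction of the Bernou–Liu theorem

Let $0<\beta<\alpha$ and $M\ge\lfloor N^{\beta/\theta}\rfloor$. If $\gamma<1/2$, then $\psi(M)\le CM^{-\gamma}$. If $\gamma\ge1/2$, then $M^{-\gamma}\le\psi(M)$. Since $\psi$ decreases, Theorem 1 gives

$$
\mathrm{Err}\le\begin{cases}CN^{-\beta}&\text{if }\gamma<1/2,\\ CN^{-\beta}\sqrt{\log(eN)}&\text{if }\gamma\ge1/2.\end{cases} \tag{9}
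$$

**Part (a).** Take $\beta=\alpha\theta p/(1+\theta p)$, which is less than $\alpha$. For $N\ge2$, (9) is the stated bound when $p\ne d/2$. When $p=d/2$, it implies the stated bound if $\gamma<1/2$ or $p=2$. In the remaining case, $p=d/2>2$ and $\gamma\ge1/2$, it gives the corrected bound with $\kappa=1/2$.

**Part (b).** Here $q=d+2p+1>2p$, so $\alpha=1/\max(2p,d)>1/(d+4p)$. We may therefore take $\beta=1/(d+4p)$ in (9). For $0<\delta\le1$ we have $\sqrt{\log(eN)}\le1+\log N\le N^\delta/\delta$. Hence

$$
\mathrm{Err}\le C\delta^{-1}N^{-\frac1{d+4p}+\delta},
$$

with $C$ independent of $\delta$. Larger values of $\delta$ follow from the case $\delta=1$. ∎

The second term in Theorem 1 gives the same bounds for the path-space Wasserstein distance between the laws of $Y^1$ and $X$. This recovers [1, Corollary 1.10], with the same correction.

## 6. The logarithmic exponent 1/2 is sharp

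This section is not used in the proofs above. It shows that the correction to (a) cannot be avoided.

**Proposition 4.** *Let $d\ge2$, $T=1$, $X_0=0$ and $M_k=2^{2^k}$ for $k\ge1$. There are coefficients satisfying (H2) and (H3) for all $p$ and $\gamma$, and a constant $c>0$, such that for $M=M_k$ and every $N$,*

$$
\mathrm{Err}\ge c\,k^{-2}\sqrt{\frac{\log M}{M}}.
$$

**Proof.** For $x\in C([0,1],\mathbb R)$, let $J_jx$ be its polygonal interpolation on the grid of mesh $1/M_j$. Define

$$
F_j(x)=\|x-J_jx\|_\infty,\qquad F=\sum_{j\ge1}j^{-2}F_j.
$$

Each $F_j$ is a seminorm bounded by $2\|x\|_\infty$, so $F$ is Lipschitz. Take a scalar Brownian motion, $\sigma=e_1$ and $b(t,x,\mu)=F(x^{(1)})e_2$. Here $e_i$ is the $i$-th basis vector and $x^{(i)}$ is the $i$-th coordinate. Then (H2) and (H3) hold, and

$$
X_1^{(2)}=\int_0^1F(B_{\cdot\wedge s})\,ds,\qquad (Y_1^n)^{(2)}=h\sum_{m<M}F(I_mB^n).
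$$

Let $M=M_k$ and $s\in[t_m,t_{m+1})$. We have $I_mB=\mathbb E[B_{\cdot\wedge s}\mid B_{t_0},\dots,B_{t_m}]$. Jensen's inequality gives $\mathbb EF_j(I_mB)\le\mathbb EF_j(B_{\cdot\wedge s})$ for every $j$. Moreover, $F_k(I_mB)=0$. Since $W_p$ dominates the distance between means,

$$
\mathrm{Err}\ge\mathbb EX_1^{(2)}-\mathbb E(Y_1^1)^{(2)}\ge k^{-2}\int_{1/2}^1\mathbb EF_k(B_{\cdot\wedge s})\,ds.
$$

For $s\ge1/2$, evaluating at the midpoints of the first $M/2$ grid intervals gives

$$
F_k(B_{\cdot\wedge s})\ge\max_{0\le i<M/2}\Big|B_{t_i+h/2}-\tfrac12(B_{t_i}+B_{t_{i+1}})\Big|.
$$

The $M/2$ variables inside the absolute values are independent centred Gaussians of variance $1/(4M)$. By the standard lower bound for Gaussian maxima, the right side has expectation at least $c\sqrt{\log M/M}$. ∎

Now take $p=d/2>2$, $\gamma\ge1/2$ and $q=3p$, which [1] allows. Then $\alpha=1/(2p)$. For the integer $N=M_k^{p+2}$, part (a) prescribes $M=M_k$ and asserts

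$$
\mathrm{Err}\le CM_k^{-1/2}(\log M_k)^\kappa.
$$

Since $\log M_k=2^k\log2$, Proposition 4 contradicts this as $k\to\infty$ for every $\kappa<1/2$. In particular, the printed value $\kappa=1/p$ fails.
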